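\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\var}{var}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\tm}{\tau_{\mathrm{marginal}}}

\title{Inference for Spatial Treatments\\ without a Maximum Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The design-based standard errors of Pollmann (2020) require a known distance beyond which a spatial treatment has almost no effect. I show how to do without it. If effects are additive and outcomes are bounded, doubling the variance estimate that ignores spillovers gives an asymptotically valid confidence interval for the average effect on the treated. Nothing is assumed about how far effects reach or how many individuals one location affects. For arbitrary nonadditive outcomes, suppose the spillovers received around each location total at most $\Lambda$. Replacing each squared residual $e^2$ by $e^2+\Lambda|e|$ then gives a valid interval for the effect given the realized assignment. This holds whenever $\Lambda=o(N)$, where $N$ is the expected number of treated locations, which is the whole range in which consistent estimation is possible. In the worst case, no valid interval is shorter than these by a constant factor. I also find the optimal rate of normal approximation. Under a bound on interactions, the results extend to the marginal effect and recover Pollmann's limit theorem.
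\end{abstract}

\paragraph{Keywords:} spatial treatments, design-based inference, unknown interference, sensitivity analysis, Stein's method

\section{Introduction}

A new store, school, or power plant affects the people around it, and researchers rarely know how far around. Pollmann (2020) studies such treatments through an experiment that selects treatment locations independently from a set of candidates. Theorem~1 of that paper shows that an inverse probability weighting estimator is approximately unbiased, computes its variance, and establishes asymptotic normality. Unbiasedness for the marginal effect needs no restriction on spillovers. The other two conclusions need a known distance $d_0$. The variance formula rules out effects beyond $d_0$, and the limit theorem assumes that such effects make a vanishing contribution to the estimation error. The limit theorem also requires a minimum spacing of locations and of individuals.

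I obtain three results for the same estimator. First, I give confidence intervals that involve no distance and no spacing condition. Second, I show that their length cannot be improved in the worst case, by any method. Third, I derive a variance formula and a finite sample normal approximation under the same conditions, and show that the approximation has the optimal rate.

The first result is simplest when effects are additively separable, the case in which Pollmann's estimator targets the average effect on the treated. There the distance assumption can be deleted with nothing put in its place. Twice the usual variance estimate is enough, even if a few locations affect everybody, so that the estimator has no normal limit. With interactions of order $k$, the factor is $k+1$. With unrestricted interactions, the researcher supplies one number, a bound on the total spillover received. The natural estimand in the last two cases is the effect of a location given the realized treatment of the others. I show that the marginal effect need not then be estimable, and give a condition under which the intervals extend to it.

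Several papers relax limits on interference in other ways. Wang et al. (2025) assume a finite range, and Leung (2022) assumes that effects decay quickly in a known network distance. Aronow and Samii (2017) and Park and Wager (2026b) bound the variance when the interference structure is known. S\"avje et al. (2021) leave the structure unknown. They prove consistency and propose inflated variance estimators when few pairs of units are affected by a common treatment, and I use a weighted version of their assignment-conditional estimand. Chin (2018) proves central limit theorems when strong interference is sparse. Li and Wager (2022) and Park and Wager (2026a) allow dense graphs when outcomes are smooth functions of the treated fraction of neighbors. The latter paper also reviews related results under smoothness and influence restrictions.

Closest to the additive case is Lu et al. (2024), to whom the factor two is due. Their limit theory requires each spillover to be at most of the order of the reciprocal of the recipient's degree. It also bounds the operator norm and the column sums of the normalized interference matrix. I need none of these conditions, and I show that two is optimal among all intervals.

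The proofs treat the estimation error as a discrete Skorohod integral. Gaussian mixture limits for Skorohod integrals were developed by Nourdin and Nualart (2010), Nourdin et al. (2016), and Herry (2020), and Last et al. (2022) use repeated integration by parts for their normal approximation. I follow these methods. The additional observation is that a bound on the spillovers \emph{received} makes the random variance insensitive to most assignments, whatever the spillovers \emph{sent}.

Section~\ref{sec:setup} fixes notation, Section~\ref{sec:ci} treats confidence intervals, and Section~\ref{sec:normal} treats the distribution of the estimator. Section~\ref{sec:conclusion} lists what remains open. All proofs are in the appendix.

\section{Setup and notation}\label{sec:setup}

I use the framework of Pollmann (2020). Individual $i$ has a fixed potential outcome $Y_i(S)$ for each subset $S$ of a finite set $\mathbb S$ of candidate locations. Only the realized set $\S$ is random. Let $W_s=1\{s\in\S\}$ and $\pi_s=\Pr(W_s=1)$. I identify functions of $\S$ with functions of the vector $W$.

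Known weights $w_i(s,d)\ge0$ select the individuals at distance about $d$ from $s$, whom I call the \emph{ring} of $s$. Rings may overlap in any way. Suppressing $d$, put
\[
w_s=\sum_i w_i(s,d),\qquad \bar Y_s(S)=\frac1{w_s}\sum_i w_i(s,d)Y_i(S),
\]
and $N=\sum_s\pi_s$, $M=\sum_s\pi_sw_s$. Let $y_s^1=\bar Y_s(\S\cup\{s\})$ and $y_s^0=\bar Y_s(\S\setminus\{s\})$. The \emph{assignment-conditional effect} is
\[
\tau_\S=m_1-m_0,\qquad\text{where}\quad m_a=\frac1M\sum_s\pi_sw_sy_s^a .
\]
Under independent assignment, $E\tau_\S$ is Pollmann's marginal effect $\tm$. His average effect on the treated (ATT) is $\tau=M^{-1}\sum_s\pi_sw_s\{\bar Y_s(\{s\})-\bar Y_s(\emptyset)\}$. If effects are additive, $\tau_\S=\tm=\tau$.

Let $q_s=w_s$ if $s$ is treated and $q_s=w_s\pi_s/(1-\pi_s)$ otherwise. Let $\hat\mu_a$ be the $q$-weighted mean of $\bar Y_s(\S)$ over locations with $W_s=a$, or zero if there are none. Pollmann's estimator is $\hat\tau=\hat\mu_1-\hat\mu_0$.

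For a function $f$ of the assignment, define
\[
\Delta_tf=f(\S\cup\{t\})-f(\S\setminus\{t\}),\qquad
[f]=\max_{W}\ \sum_{t}|W_t-\pi_t|\,|\Delta_tf| .
\]
Limits are taken along sequences of finite populations with $N\to\infty$. The letter $Z$ denotes a standard normal variable, $\Phi$ its distribution function, and $z=\Phi^{-1}(1-\alpha/2)$.

\section{Confidence intervals: validity and length}\label{sec:ci}

The first two assumptions are maintained throughout, and both appear in Pollmann (2020). The constants $B$ and $c>0$ are fixed along the sequence.

\begin{assumption}[Independent Assignment]\label{as:ind}
The $W_s$ are independent and $0<\pi_s\le1-c$.
\end{assumption}

\begin{assumption}[Boundedness]\label{as:bd}
$|Y_i(S)|\le B$ and $c\le w_s\le1/c$.
\end{assumption}

In place of a maximum distance, I use either of the following.

\begin{assumption}[Total Spillover]\label{as:total}
$[y_s^a]\le\Lambda$ for all $s\in\mathbb S$ and $a\in\{0,1\}$. The bound $\Lambda$ may grow along the sequence.
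\end{assumption}

\begin{assumption}[Interactions of Order $k$]\label{as:order}
For a fixed $k\ge1$, every $Y_i$ is a polynomial of degree at most $k$ in $W$. If $k\ge2$, also $\pi_s\ge c$ for all $s$.
\end{assumption}

Assumption~\ref{as:total} adds up the absolute effects of all other locations on one ring, each multiplied by a factor below one. It holds with $\Lambda=2BJ$ if each individual is affected by at most $J$ locations, wherever they are. Consider also $O(N)$ locations in the plane with a minimum spacing, and effects bounded by a multiple of $(1+\text{distance})^{-\beta}$ with $0<\beta<2$. Then $\Lambda=O(N^{1-\beta/2})=o(N)$.

Assumption~\ref{as:order} with $k=1$ is Pollmann's additive separability. For every $k$ it implies Assumption~\ref{as:total} with $\Lambda=4k^2B$ (Appendix~\ref{app:ci}). Neither assumption limits the number of individuals that one location affects.

The last assumption is used only for $\tm$. It holds trivially under additivity.

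\begin{assumption}[Diffuse Interactions]\label{as:diffuse}
For fixed constants $\bar g$ and $C_g$, the functions $g_t=N\Delta_t\tau_\S$ satisfy $|g_t|\le\bar g$ and $[g_t]\le C_g(1+\Lambda)$.
\end{assumption}

With residuals $\hat e_s=\bar Y_s(\S)-\hat\mu_{W_s}$, define
\begin{equation}\label{eq:V}
\hat V_\Lambda=\frac1{M^2}\sum_sq_s^2\bigl(\hat e_s^2+\Lambda|\hat e_s|\bigr).
\end{equation}
Thus $\hat V_0$ is the usual variance estimate that treats the rings as unrelated. Call an interval \emph{valid} if the lower limit of its coverage probability is at least $1-\alpha$.

\begin{theorem}\label{thm:ci}
Let Assumptions~\ref{as:ind} and~\ref{as:bd} hold, and let $N\hat V_0$ be bounded away from zero in probability. The interval $\hat\tau\pm z\hat\sigma$ is valid in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item For the ATT $\tau$, with $\hat\sigma^2=2\hat V_0$, if effects are additively separable.
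\item For $\tau_\S$, with $\hat\sigma^2=(k+1)\hat V_0$, under Assumption~\ref{as:order}.
\item For $\tau_\S$, with $\hat\sigma^2=\hat V_\Lambda$, under Assumption~\ref{as:total} with $\Lambda=o(N)$.
\item For $\tm$, if Assumption~\ref{as:diffuse} is added to (ii) or (iii) and $\hat\sigma$ is increased by $\bar g/\sqrt N$.
\end{enumerate}
Without the condition on $\hat V_0$, the same holds after adding $\epsilon\sqrt{(1+\Lambda)/N}$ to the half-length, for any fixed $\epsilon>0$.
\end{theorem}

\begin{remark}
To obtain an interval for the ATT from Theorem~1 of Pollmann (2020), one needs additivity, a known $d_0$, and the spacing conditions. Part (i) keeps only additivity. The probabilities $\pi_s$ may be arbitrarily small, so candidate locations may far outnumber realized ones.
\end{remark}

\begin{remark}
Part (iii) provides a sensitivity analysis that uses no information on who affects whom. Because \eqref{eq:V} is linear in $\Lambda$, a researcher can report in closed form the largest total spillover at which the interval still excludes zero.
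\end{remark}

\begin{remark}
Some extra condition is needed for $\tm$. Let $\pi_s=1/2$, $w_s=1$, and $X_s=2W_s-1$, and fix a location $t$. The populations $\bar Y_s=X_sX_t$ and $\bar Y_s=X_s$ both satisfy Assumption~\ref{as:total} with $\Lambda=1$. Their marginal effects are $0$ and $2$, yet they produce the same data whenever $t$ is treated.

The bound $|g_t|\le\bar g$ alone suffices for a wider interval. It gives $\var(\tau_\S)\le\bar g^2/N$ by the Efron--Stein inequality. Adding $\bar g/\sqrt{\alpha' N}$ to the half-length in (ii) or (iii) therefore gives level $1-\alpha-\alpha'$ for $\tm$.
\end{remark}

The next result shows that these corrections cannot be reduced. Take $n$ locations with $\pi_s=1/2$, each with a ring of one individual of its own, with weight one. Write $X_s=2W_s-1$. Divide the locations into groups $D_j$ of sizes $n_j\ge2$, and choose any magnitudes $a_j\in[c,B]$. Each group is of one of two kinds:
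\[
\text{direct: }\ \bar Y_s=a_jX_s,\qquad
\text{interacting: }\ \bar Y_s=\pm a_j\prod_{t\in D_j\setminus\{s\}}X_t\qquad(s\in D_j),
\]
with one sign for each interacting group. In every such population $\tau_\S=\tm=\tau$. Let $\omega^2=\sum_j(a_jn_j)^2$, and let $\mathcal P$ be the set of these populations with $\tau\le\sqrt{\omega/n}$.

\begin{theorem}\label{thm:opt}
Suppose $\max_ja_jn_j=o(\omega)$.
\begin{enumerate}[label=(\roman*)]
\item For any interval $I$ computed from the data, even with knowledge of the groups and magnitudes, and any $z'>0$,
\[
\limsup\ \inf_{\mathcal P}\ \Pr\bigl(\tau\in I\ \text{ and }\ \mathrm{length}(I)\le4z'\omega/n\bigr)\le2\Phi(z')-1 .
\]
\item If all $n_j=k+1$, Assumption~\ref{as:order} holds on $\mathcal P$, and the interval of Theorem~\ref{thm:ci}(i) or (ii) has length $(1+o_p(1))\,4z\omega/n$ uniformly on $\mathcal P$. If all $(n_j-1)a_j=\Lambda$, Assumption~\ref{as:total} holds on $\mathcal P$, and the same is true of the interval of Theorem~\ref{thm:ci}(iii).
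\end{enumerate}
\end{theorem}

In both cases of part (ii), the hypothesis of the theorem is automatic when $\Lambda=o(n)$. Hence any interval that is uniformly shorter on $\mathcal P$ by a fixed factor undercovers.

\begin{remark}
The range $\Lambda=o(N)$ is also the largest possible. If $\Lambda$ is of order $N$, one can use a bounded number $J$ of groups. With probability $2^{-J}$, the population with only interacting groups produces the same data as the one with only direct groups. Their effects are $0$ and at least $2c$, so no estimator is consistent for both.
\end{remark}

\section{Normal approximation: rate and range}\label{sec:normal}

The estimator need not have a normal limit, even under additivity. Let $\pi_s=1/2$ and $w_s=1$, fix $t$, and let $\bar Y_s=\epsilon_s(1+W_t)$ with fixed signs $\epsilon_s$ that sum to zero. The standard deviation of $\hat\tau$ doubles when $t$ is treated. The appropriate standardization is therefore random.

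Write $\xi_s=W_s-\pi_s$, $v_s=\pi_s(1-\pi_s)$, and $\rho_s=\pi_s/(1-\pi_s)$. Let
\begin{equation}\label{eq:u}
e_s^a=y_s^a-m_a(\S\setminus\{s\}),\qquad u_s=w_s(e_s^1+\rho_se_s^0),
\end{equation}
\begin{equation}\label{eq:T}
T=\sum_s\xi_su_s,\qquad
\Gamma=\underbrace{\sum_sv_su_s^2}_{Q}+\underbrace{\sum_{s\ne t}v_sv_t\,\Delta_tu_s\,\Delta_su_t}_{\Xi}.
\end{equation}
The term $Q$ has the form of the variance without spillovers. The term $\Xi$ involves only pairs of locations that influence each other. Put $R=M(\hat\tau-\tau_\S)/\sqrt\Gamma$ if $\Gamma>0$, and $R=0$ otherwise.

\begin{theorem}\label{thm:normal}
Under Assumptions~\ref{as:ind}--\ref{as:total}, the following hold in every finite population, with $C$ depending only on $B$ and $c$.
\begin{enumerate}[label=(\roman*)]
\item $E|M(\hat\tau-\tau_\S)-T|\le C(1+\Lambda)$.
\item $ET=0$ and $\var(T)=E\Gamma$.
\item For every $\sigma>0$ and every $1$-Lipschitz function $h$,
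\[
|Eh(R)-Eh(Z)|\le\frac{CN(1+\Lambda)^2}{\sigma^3}+(\sup h-\inf h)\Pr(\Gamma<\sigma^2),
\]
where the last term is zero if the probability is zero.
\item Add Assumption~\ref{as:diffuse}, order the locations in any way, and let
\[
u_s'=(M/N)\,E(g_s\mid W_t,\ t<s).
\]
Then (i)--(iii) hold with $\tm$ in place of $\tau_\S$ and $u_s+u_s'$ in place of $u_s$, and $C$ depends also on $\bar g$ and $C_g$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (iv) recovers the limit theorem of Pollmann (2020) when $E\Gamma$ is of order $N$. Under his spacing conditions and no effects beyond $d_0$, each ring depends on boundedly many locations and each location affects boundedly many rings. Assumptions~\ref{as:total} and~\ref{as:diffuse} then hold with fixed constants. The differences $\Delta_tm_a$ are $O(1/N)$, and the second differences of $m_a$ vanish for distant pairs. So one assignment changes $\Gamma$ by $O(1)$, and $\var(\Gamma)=O(N)$. Hence $\Gamma/E\Gamma\to_p1$, and the standardization can be taken deterministic. His Assumption~3(b) permits a further remainder that is negligible by hypothesis, and that remainder can be added here in the same way.
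\end{remark}

If $\Gamma$ is at least a constant times $N$, part (iii) bounds the Wasserstein distance from normality by a multiple of $(1+\Lambda)^2/\sqrt N$. This vanishes for $\Lambda=o(N^{1/4})$. Neither the rate nor the threshold can be improved.

\begin{theorem}\label{thm:sharp}
There are $\ell_0$ and $c'>0$ with the following property. Let $n_0$ be an even multiple of an integer $\ell$ with $\ell_0\le\ell\le\sqrt{n_0}$. Then some population with $N=3n_0/2$, $\pi_s=1/2$, $w_s=1$, $B=3/2$, and $\Lambda=2\sqrt\ell$ has $\tau_\S\equiv0$, $\Gamma\ge n_0$, and
\[
|ER|\ge c'\Lambda^2/\sqrt N .
\]
If $n_0=\ell^2\to\infty$, so that $\Lambda$ is of order $N^{1/4}$, then $\sqrt N\hat\tau$ converges to an asymmetric distribution. In particular the limit is not a scale mixture of centered normals.
\end{theorem}

The interval of Theorem~\ref{thm:ci}(iii) remains valid beyond $N^{1/4}$ because any nonnormal part of the error is negligible on the scale $\sqrt{(1+\Lambda)/N}$ of that interval.

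\section{Conclusion}\label{sec:conclusion}

Design-based inference for spatial treatments does not require a distance at which effects end. Additivity is sufficient by itself, as is a bound on the order of interactions or on the total spillover received. In each case a simple change to the usual standard error gives an interval of the shortest worst-case length.

Three limits of these results should be stated. The optimality in Theorem~\ref{thm:opt} is a worst-case statement for equal treatment probabilities, and in a particular population a correctly specified $d_0$ may give a shorter interval. I do not claim that the interval for $\tm$ in Theorem~\ref{thm:ci}(iv) is shortest. The optimal rate is established in Wasserstein distance, and I have not proved it for the Kolmogorov distance.

\appendix
\section{Proofs}

\subsection{Notation and Lemmas}

Let $K=1+\Lambda$ and $\kappa_s=w_s/(1-\pi_s)$. Constants $C$ depend only on the fixed constants in the assumptions. Note that $\sum_sv_s\le N$ and $cN\le M\le N/c$. Put $\I(f)=\sum_tv_tE|\Delta_tf|$, and let $f^{(t)}$ be $f$ evaluated with $W_t$ reversed. Checking the two values of $W_t$ gives
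\begin{align}
E(\xi_tfg)&=v_tE(f\Delta_tg)\quad\text{if $f$ does not depend on $W_t$},\label{eq:ibp}\\
\Delta_t(fg)&=g\Delta_tf+f^{(t)}\Delta_tg.\label{eq:prod}
\end{align}
The seminorm $[f]$ does not increase when some coordinates are fixed or averaged out. In particular $[\Delta_tf]\le2[f]$. Composition with a Lipschitz function multiplies $[f]$ and $\I(f)$ by at most its Lipschitz constant.

Let $\langle f\rangle_A$ be the coefficients of $f$ in the orthonormal basis $\prod_{t\in A}\xi_t/\sqrt{v_t}$, $A\subseteq\mathbb S$. Then
\begin{equation}\label{eq:energy}
\sum_tv_tE(\Delta_tf)^2=\sum_A|A|\langle f\rangle_A^2 .
\end{equation}
The operator $Lf=\sum_t\xi_t\Delta_tf$ multiplies $\langle f\rangle_A$ by $|A|$, and $|Lf|\le[f]$. Since also $v_t\le|\xi_t|$,
\begin{equation}\label{eq:basic}
\sum_tv_t|\Delta_tf|\le[f],\qquad
\sum_{j\ne t}v_jv_tE(\Delta_j\Delta_tf)^2=\sum_A|A|(|A|-1)\langle f\rangle_A^2\le[f]^2 .
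\end{equation}

Call a family $(u_s)$ \emph{admissible} if $u_s$ does not depend on $W_s$, $|u_s|\le C$, and $[u_s]\le CK$. Define $T$, $Q$, $\Xi$, and $\Gamma$ from any such family by \eqref{eq:T}.

\begin{lemma}\label{lem:stein}
For an admissible family:
\begin{enumerate}[label=(\alph*)]
\item $Q+|\Xi|\le CNK$. For any $\chi_t\in\{0,1\}$,
\[
\Xi\le\sum_{s\ne t}v_sv_t\chi_t(\Delta_tu_s)^2+CK\sum_tv_t(1-\chi_t).
\]
\item $\sum_sv_sE(\Delta_sT)^2\le CNK^2$ and $\I(Q)+\I(\Xi)\le CNK^2$.
\item If $\psi(x,y)$ is $b$-Lipschitz in $y$ and its derivative $\psi_x$ is $b$-Lipschitz in $x$, then
\[
\bigl|E\{T\psi(T,\Gamma)\}-E\{\Gamma\psi_x(T,\Gamma)\}\bigr|\le CbNK^2 .
\]
In particular $ET=0$ and $ET^2=E\Gamma\le CNK$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:basic}, $\sum_sv_s|\Delta_tu_s\Delta_su_t|\le CK$ for every $t$. This gives the first claim. For the second, apply
\[
xy\le\tfrac12\chi_s\chi_t(x^2+y^2)+(2-\chi_s-\chi_t)|xy|
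\]
to $x=\Delta_tu_s$ and $y=\Delta_su_t$, and use the symmetry in $s$ and $t$.

(b) We have $\langle T\rangle_A=\sum_{s\in A}\sqrt{v_s}\langle u_s\rangle_{A\setminus\{s\}}$. By \eqref{eq:energy} and the Cauchy--Schwarz inequality,
\[
\sum_sv_sE(\Delta_sT)^2\le\sum_A|A|^2\sum_{s\in A}v_s\langle u_s\rangle_{A\setminus\{s\}}^2
=\sum_sv_sE(u_s+Lu_s)^2\le CNK^2 .
\]
Next, $\I(Q)\le C\sum_sv_s[u_s]\le CNK$. For $\Xi$, \eqref{eq:prod} gives
\[
|\Delta_j(fg)|\le|g||\Delta_jf|+|f||\Delta_jg|+\tfrac12(\Delta_jf)^2+\tfrac12(\Delta_jg)^2 .
\]
Take $f=\Delta_tu_s$ and $g=\Delta_su_t$. By symmetry,
\[
\I(\Xi)\le2E\sum_{s\ne t}v_sv_t|\Delta_su_t|\sum_jv_j|\Delta_j\Delta_tu_s|
+\sum_sv_s\sum_{j\ne t}v_jv_tE(\Delta_j\Delta_tu_s)^2 .
\]
In the first term, sum over $j$, then $s$, then $t$. By \eqref{eq:basic}, these steps contribute factors $CK$, $CK$, and $N$. The second term is at most $CNK^2$, also by \eqref{eq:basic}.

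(c) Let $|y-y'|=r^2$ with $r>0$, and put $D(x)=\psi(x,y)-\psi(x,y')$. Then $|D|\le br^2$ and $D'$ is $2b$-Lipschitz. A Taylor expansion over a step of length $r$ gives $|D'|\le3br$. Writing $\Psi=\psi(T,\Gamma)$ and $\Psi'=\psi_x(T,\Gamma)$, we therefore have
\[
|\Delta_s\Psi-\Psi'\Delta_sT|\le\tfrac b2(\Delta_sT)^2+b|\Delta_s\Gamma|,\qquad
|\Delta_t\Psi'|\le b|\Delta_tT|+3b|\Delta_t\Gamma|^{1/2}.
\]
By \eqref{eq:ibp}, the first bound, and (b),
\[
E(T\Psi)=\sum_sv_sE(u_s\Delta_s\Psi)=\sum_sv_sE(u_s\Psi'\Delta_sT)+O(bNK^2).
\]
Now $\Delta_sT=u_s+\sum_{t\ne s}\xi_t\Delta_su_t$, and $\Delta_su_t$ does not depend on $W_t$. Applying \eqref{eq:ibp} again, and then \eqref{eq:prod},
\begin{align*}
\sum_sv_sE(u_s\Psi'\Delta_sT)
&=E(Q\Psi')+\sum_{s\ne t}v_sv_tE\{\Delta_su_t\,\Delta_t(u_s\Psi')\}\\
&=E(\Gamma\Psi')+\sum_{s\ne t}v_sv_tE\{u_s^{(t)}\Delta_su_t\,\Delta_t\Psi'\}.
\end{align*}
Summing over $s$ first, the last term is at most $CK\sum_tv_tE|\Delta_t\Psi'|$ in absolute value. By the second bound, the Cauchy--Schwarz inequality, and (b), this is at most $CbK\sqrt N\sqrt{NK^2}$. The final claims are the cases $\psi=1$ and $\psi=x$, in which $b=0$.
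\end{proof}

\begin{lemma}\label{lem:mix}
Consider admissible families along a sequence with $K=o(N)$. The pair $(T/\sqrt{NK},\ \Gamma/(NK))$ is tight. Every subsequential limit $(F,\gamma)$ has $\gamma\ge0$, and given $\gamma$, $F$ is normal with mean zero and variance $\gamma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stein}, the first coordinate is bounded in $L^2$ and the second is bounded. Fix a real $\lambda$ and a bounded Lipschitz $\phi$. Apply Lemma~\ref{lem:stein}(c) to the real and imaginary parts of $\exp(i\lambda x/\sqrt{NK})\,\phi(y/(NK))$, for which $b=O(1/(NK))$. After division by $\sqrt{NK}$, the error is $O(\sqrt{K/N})$. By uniform integrability,
\[
E\{Fe^{i\lambda F}\phi(\gamma)\}=i\lambda E\{\gamma e^{i\lambda F}\phi(\gamma)\}.
\]
So the conditional characteristic function $\varphi$ of $F$ given $\gamma$ almost surely satisfies $\varphi'(\lambda)=-\lambda\gamma\varphi(\lambda)$ for all rational $\lambda$, and by continuity for all $\lambda$. Thus $\varphi(\lambda)=e^{-\lambda^2\gamma/2}$, and $|\varphi|\le1$ forces $\gamma\ge0$.
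\end{proof}

\begin{lemma}\label{lem:lin}
Under Assumptions~\ref{as:ind}--\ref{as:total}, the family \eqref{eq:u} is admissible, and
\[
\|\hat\mu_a-m_a\|_2\le C\sqrt{K/N},\qquad E|M(\hat\tau-\tau_\S)-T|\le CK .
\]
If Assumption~\ref{as:diffuse} also holds, the family $u'$ of Theorem~\ref{thm:normal}(iv) is admissible and $M(\tau_\S-\tm)=\sum_s\xi_su_s'$.
\end{lemma}

\begin{proof}
Since $m_a$ is an average of the $y_s^a$, we have $[m_a]\le\Lambda$ and $[e_s^a]\le2\Lambda$. This gives admissibility.

Let $\hat M_a=\sum_{s:W_s=a}q_s$. The identities $W_s=\pi_s+\xi_s$ and $(1-W_s)\rho_s=\pi_s-\rho_s\xi_s$ show that $\|\hat M_a-M\|_2\le C\sqrt N$. Together with $\sum_s\pi_sw_s(y_s^a-m_a)=0$, they also give
\[
\hat M_1(\hat\mu_1-m_1)=\sum_s\xi_sw_s(y_s^1-m_1),\qquad
\hat M_0(\hat\mu_0-m_0)=-\sum_s\xi_s\rho_sw_s(y_s^0-m_0).
\]
Let $T_1$ and $T_0$ be the right sides with $y_s^a-m_a$ replaced by $e_s^a$. The replacement changes each by at most $C\sum_s|\xi_s||\Delta_sm_a|\le C\Lambda$. Moreover $T_1-T_0=T$, and $\|T_a\|_2\le C\sqrt{NK}$ by Lemma~\ref{lem:stein}. Hence
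\[
M(\hat\mu_a-m_a)=T_a+O(\Lambda)+(M-\hat M_a)(\hat\mu_a-m_a).
\]
Because $|\hat\mu_a-m_a|\le2B$, this gives the first bound when $K\le N$, and that bound is trivial otherwise. The last product then has $L^1$ norm at most $C\sqrt K$, which gives the second bound.

Finally, revealing the assignments in order, the martingale increment of $M\tau_\S$ at $s$ is $\xi_sE(M\Delta_s\tau_\S\mid W_t,\ t<s)=\xi_su_s'$. Conditional expectation preserves the two bounds on $g_s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ci}}\label{app:ci}

\paragraph{Step 1: Assumption~\ref{as:order} implies Assumption~\ref{as:total}.}
This argument is known; see Filmus et al. (2016). Let $f$ have degree at most $k$, with $|f|\le B$ on the vertices of the cube. Its multilinear extension obeys the same bound on the solid cube. Starting from a vertex, move every coordinate whose reversal increases $f$ a fraction $\lambda$ of the way to its opposite value. This gives a polynomial in $\lambda$ of degree at most $k$, bounded by $B$ on $[0,1]$. By Markov's inequality for polynomials, its derivative at zero is at most $2k^2B$. That derivative is the sum of $|\Delta_tf|$ over the moved coordinates. Treating the remaining coordinates alike gives $[f]\le4k^2B$.

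So Assumption~\ref{as:total} holds in all cases, with $K=o(N)$. Part (i) is the case $k=1$ of part (ii).

\paragraph{Step 2: Reduction.}
For parts (ii) and (iii), it suffices to show that
\begin{equation}\label{eq:goal}
\Gamma\le M^2\hat\sigma^2+o_p(NK).
\end{equation}
Indeed, \eqref{eq:goal} and Lemma~\ref{lem:lin} give
\[
\Pr\Bigl(|\hat\tau-\tau_\S|>z\hat\sigma+\epsilon\sqrt{K/N}\Bigr)
\le\Pr\Bigl(|T|\ge z\sqrt{\Gamma_+}+\tfrac12c\epsilon\sqrt{NK}\Bigr)+o(1),
\]
where $x_+=\max(x,0)$. By Lemma~\ref{lem:mix} and the portmanteau theorem, the upper limit is at most $\alpha$. This is the last claim of the theorem.

Since $|\hat e_s|\le2B$, we have $\hat\sigma^2\ge K\hat V_0/C$ in all cases. If $N\hat V_0$ is bounded away from zero in probability, apply the bound above with $z'<z$ in place of $z$. The probability that $(z-z')\hat\sigma<\epsilon\sqrt{K/N}$ has an upper limit that tends to zero with $\epsilon$. Letting $\epsilon\downarrow0$ and then $z'\uparrow z$ removes the added term.

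\paragraph{Step 3: The variance estimator.}
For $\lambda\in\{0,\Lambda\}$, I show that
\begin{equation}\label{eq:Vlow}
M^2\hat V_\lambda\ge Q+\lambda\sum_sv_s\kappa_s|u_s|-o_p(NK).
\end{equation}
The function $G(e)=e^2+\lambda|e|$ is convex and is $CK$-Lipschitz on $[-2B,2B]$. We have $q_s=\kappa_s|\xi_s|$, $E\sum_s|\xi_s|\le2N$, and
\[
|\hat e_s-e_s^{W_s}|\le\sum_a\bigl(|\hat\mu_a-m_a|+|\Delta_sm_a|\bigr).
\]
By Lemma~\ref{lem:lin} and $[m_a]\le\Lambda$, replacing $\hat e_s$ by $e_s^{W_s}$ changes $M^2\hat V_\lambda$ by $O_p(K\sqrt{NK}+K^2)=o_p(NK)$. Next,
\[
q_s^2G(e_s^{W_s})=v_s\kappa_s^2\bigl\{(1-\pi_s)G(e_s^1)+\pi_sG(e_s^0)\bigr\}+\xi_sf_s,
\]
where $f_s=\kappa_s^2\{(1-\pi_s)^2G(e_s^1)-\pi_s^2G(e_s^0)\}$. The family $(f_s/K)$ is admissible, so $\sum_s\xi_sf_s=O_p(K\sqrt{NK})=o_p(NK)$. Because $u_s/\kappa_s=(1-\pi_s)e_s^1+\pi_se_s^0$, convexity bounds the first term below by $v_s(u_s^2+\lambda\kappa_s|u_s|)$. This proves \eqref{eq:Vlow}.

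\paragraph{Step 4: Part (ii).}
Here $K$ is bounded. By \eqref{eq:Vlow}, it is enough to show that $\Xi\le kQ+o_p(N)$. Put $\beta_t=\|\Delta_tQ\|_2+\|\Delta_t\Xi\|_2$. I claim that $\sum_tv_t\beta_t\le CN$.

If $k=1$, the differences $\Delta_tu_s$ are constants. So $\Delta_t\Xi=0$ and $|\Delta_tQ|\le C\sum_sv_s|\Delta_tu_s|$, and the claim follows from \eqref{eq:basic}. If $k\ge2$, then $\Delta_tQ$ and $\Delta_t\Xi$ are polynomials of degree at most $2k$. For such polynomials in independent Bernoulli variables with probabilities in $[c,1-c]$, hypercontractivity gives $\|f\|_2\le C\|f\|_1$, with $C$ depending only on $c$ and $k$ (O'Donnell 2014, Chapter~10). The claim then follows from Lemma~\ref{lem:stein}(b).

Let $\Hs=\{t:\beta_t>\sqrt N\}$, so that $\sum_{t\in\Hs}v_t\le C\sqrt N$. Let $E_\Hs$ denote expectation given the assignments in $\Hs$. By the Efron--Stein inequality,
\[
E(Q-E_\Hs Q)^2+E(\Xi-E_\Hs\Xi)^2\le\sum_{t\notin\Hs}v_t\beta_t^2\le CN^{3/2}.
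\]
Given the assignments in $\Hs$, each $u_s$ has degree at most $k$. So \eqref{eq:energy} gives
\[
\sum_{t\notin\Hs}v_tE_\Hs(\Delta_tu_s)^2\le kE_\Hs u_s^2 .
\]
Lemma~\ref{lem:stein}(a) with $\chi_t=1\{t\notin\Hs\}$ now yields $E_\Hs\Xi\le kE_\Hs Q+C\sqrt N$. Hence $\Xi\le kQ+O_p(N^{3/4})$.

\paragraph{Step 5: Part (iii).}
By \eqref{eq:Vlow}, it is enough to show that
\begin{equation}\label{eq:cross}
\Xi\le\Lambda\sum_sv_s\kappa_s|u_s|+o_p(NK).
\end{equation}
I first separate out the centering. Let
\[
x_s=w_s(y_s^1+\rho_sy_s^0),\qquad \theta_{st}=\Delta_tx_s,\qquad U_s=x_s-w_s(m_1+\rho_sm_0).
\]
The family $(x_s)$ is admissible, with $[x_s]\le\kappa_s\Lambda$. Write $\Xi'=\sum_{s\ne t}v_sv_t\theta_{st}\theta_{ts}$. For $s\ne t$, the difference $b_{st}=\theta_{st}-\Delta_tu_s$ satisfies $|b_{st}|\le C\sum_a(|\Delta_tm_a|+|\Delta_s\Delta_tm_a|)$. Therefore
\[
E|\Xi-\Xi'|\le E\sum_{s\ne t}v_sv_t|b_{st}|\bigl(|\Delta_su_t|+|\Delta_sx_t|\bigr)\le CK^2+CK\sqrt{NK}=o(NK).
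\]
Here the first differences of $m_a$ are handled by the first bound in \eqref{eq:basic}. The second differences are handled by the Cauchy--Schwarz inequality and the second bound in \eqref{eq:basic}. Also $\Lambda\sum_sv_s\kappa_s|U_s-u_s|\le CK^2$. So \eqref{eq:cross} follows if $\delta_+\to_p0$, where
\[
\delta=\frac1{NK}\Bigl(\Xi'-\Lambda\sum_sv_s\kappa_s|U_s|\Bigr).
\]

Put $\phi=\delta_+$. By Lemma~\ref{lem:stein} applied to $(x_s)$, and because $[U_s]\le CK$, we have $\phi\le C$ and $\I(\phi)\le CK$. For $\eta>0$ define
\[
\chi_t=1\bigl\{|\Delta_t\phi|+|\Delta_tm_1|+|\Delta_tm_0|\le\eta\bigr\}.
\]
This indicator does not depend on $W_t$, and $\sum_tv_tE(1-\chi_t)\le CK/\eta$. When $\chi_t=1$, \eqref{eq:prod} gives $|\Delta_t(\phi U_s)-\phi\theta_{st}|\le C\eta$. Using \eqref{eq:basic} and then \eqref{eq:ibp}, for every $s$,
\begin{align*}
E\Bigl(\phi\sum_tv_t\chi_t\theta_{st}^2\Bigr)
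&\le\sum_tv_tE\{\chi_t\theta_{st}\Delta_t(\phi U_s)\}+C\eta K\\
&=E\Bigl(\phi U_s\sum_t\xi_t\chi_t\theta_{st}\Bigr)+C\eta K
\ \le\ \kappa_s\Lambda E(\phi|U_s|)+C\eta K .
\end{align*}
Multiply by $v_s$, sum over $s$, and combine with Lemma~\ref{lem:stein}(a) for the family $(x_s)$. This gives
\[
E\delta_+^2=E(\phi\delta)\le C\eta+CK/(N\eta).
\]
With $\eta=\sqrt{K/N}$, the right side tends to zero.

\paragraph{Step 6: Part (iv).}
Write $\Gamma(f)$ for the quantity \eqref{eq:T} built from a family $f$. Then $\Gamma(u+\lambda u')/(NK)$ is a quadratic polynomial in $\lambda$ with bounded random coefficients. Pass to a subsequence along which the coefficients converge jointly in distribution. By Lemma~\ref{lem:mix}, the limiting polynomial is almost surely nonnegative at every rational $\lambda$. Its discriminant is thus nonpositive, and so
\[
\sqrt{\Gamma(u+u')_+}\le\sqrt{\Gamma(u)_+}+\sqrt{\Gamma(u')_+}+o_p(\sqrt{NK}).
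\]
Since $u_s'$ depends only on earlier assignments, $\Delta_tu_s'\Delta_su_t'=0$. Hence $\Gamma(u')=\sum_sv_su_s'^2\le M^2\bar g^2/N$. Thus \eqref{eq:goal} holds for $u+u'$ with $\hat\sigma+\bar g/\sqrt N$ in place of $\hat\sigma$. By Lemma~\ref{lem:lin}, Step~2 now applies to $\hat\tau-\tm$. \qed

\subsection{Proof of Theorem~\ref{thm:opt}}

Put $b_j=a_jn_j$ and $r=2\omega/n$. Since $\omega^2\le Bn\max_jb_j$, we have $r\to0$. In each population, $\tau=(2/n)\sum_{j\text{ direct}}b_j$. The sign $\zeta_j=X_s\bar Y_s/a_j$ is the same for all $s\in D_j$, and the data are equivalent to $(X,\zeta)$.

(i) The argument is a standard reduction to a Gaussian shift. For fixed $h\ge0$, draw a population as follows. Independently over $j$, make group $j$ direct with probability $\eta_j=hb_j/\omega$, and otherwise make it interacting with a fair random sign. Let $P_h$ be the joint law of the population and the data.

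Under $P_h$, the signs $\zeta_j$ are independent of each other and of $X$, with means $\eta_j$. The ratio $\tau/r$ has mean $h$ and variance at most $h\max_jb_j/\omega\to0$. In particular, the population lies in $\mathcal P$ with probability tending to one.

The likelihood ratio of the data is $\mathcal L_h=\prod_j(1+\eta_j\zeta_j)$. Under $P_0$,
\[
\log\mathcal L_h=h\sum_jb_j\zeta_j/\omega-h^2/2+o_p(1),\qquad E\mathcal L_h^2\le e^{h^2},
\]
and $\sum_jb_j\zeta_j/\omega$ is asymptotically standard normal.

Fix $z''>z'$ and an integer $J\ge2$, and let $h_l=2lz''$ for $l=0,\dots,J-1$. Let $A_l$ be the event that $I$ has length at most $2z'r$ and comes within $(z''-z')r/2$ of $h_lr$. These events are disjoint. By uniform integrability,
\[
\sum_lP_{h_l}(A_l)\le E_0\max_l\mathcal L_{h_l}\to\int\max_l\Phi'(x-h_l)\,dx=1+(J-1)\{2\Phi(z'')-1\}.
\]
Each $P_{h_l}(A_l)$ is at least the infimum in the theorem, less $o(1)$. Divide by $J$, and let $J\to\infty$ and $z''\downarrow z'$.

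(ii) An interacting group has degree $n_j-1$ and total spillover $(n_j-1)a_j$. A direct group has degree one and no spillover. This verifies the assumptions.

The sums $\sum_sW_s\bar Y_s$ and $\sum_s(1-W_s)\bar Y_s$ consist of independent group contributions bounded by $b_j$. Their variances are at most $\omega^2$, and their means are $\pm n\tau/4$. So $\hat\mu_a\to_p0$ and $|\hat e_s|=a_j(1+o_p(1))$, uniformly in $s$ and on $\mathcal P$. As $q_s=1$ and $M=n/2$,
\[
\hat V_\lambda=(1+o_p(1))\,\frac4{n^2}\sum_jn_ja_j(a_j+\lambda).
\]
In both cases this gives $\hat\sigma^2=(1+o_p(1))\,4\omega^2/n^2$. \qed

\subsection{Proof of Theorem~\ref{thm:normal}}

Parts (i) and (ii) follow from Lemmas~\ref{lem:stein} and~\ref{lem:lin}.

For (iii), let $f$ be the bounded solution of $f'(x)-xf(x)=h(x)-Eh(Z)$. It satisfies $|f|\le2$ and $|f'|\le1$, and $f'$ is $2$-Lipschitz (Chen et al. 2011, Lemma~2.4). The equation then shows that $xf(x)$ is $3$-Lipschitz, so $|f(x)+xf'(x)|\le3$.

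Let $\phi(y)$ equal $0$ for $y\le\sigma^2/2$, equal $1$ for $y\ge\sigma^2$, and be linear in between. Put
\[
\psi(x,y)=\phi(y)\,y^{-1/2}f(x/\sqrt y),
\]
with $\psi=0$ where $\phi=0$. The bounds on $f$ show that Lemma~\ref{lem:stein}(c) applies with $b=C\sigma^{-3}$. It gives
\[
\bigl|E\bigl[\phi(\Gamma)\{h(T/\sqrt\Gamma)-Eh(Z)\}\bigr]\bigr|\le CNK^2/\sigma^3 .
\]
By (i), replacing $T/\sqrt\Gamma$ by $R$ changes the left side by at most $CK/\sigma$. The change is zero unless $\sigma^2\le CNK$, because $|\Gamma|\le CNK$, and in that case $K/\sigma\le CNK^2/\sigma^3$. Finally,
\[
\bigl|E\bigl[\{1-\phi(\Gamma)\}\{h(R)-Eh(Z)\}\bigr]\bigr|\le(\sup h-\inf h)\Pr(\Gamma<\sigma^2).
\]

For (iv), Lemma~\ref{lem:lin} shows that $u+u'$ is admissible and that (i) holds for $\tm$. The arguments above use nothing else. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

Take three sets $\mathbb A$, $\mathbb B$, $\mathbb B'$ of $n_0$ locations each, with one individual per ring. On $\mathbb A$, let $\bar Y_s=\epsilon_s$, for fixed signs that sum to zero. Put
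\[
Z_0=n_0^{-1/2}\sum_{s\in\mathbb A}\epsilon_sX_s,\qquad \eta=\frac{\ell}{2\sqrt{n_0}}\le\frac12,\qquad H=1+\eta\tanh Z_0 .
\]
Divide $\mathbb B$ into groups of size $\ell$. For $s$ in a group $D$, let
\[
\bar Y_s=\ell^{-1/2}H\prod_{t\in D\setminus\{s\}}X_t .
\]
Pair each $s\in\mathbb B$ with one $s'\in\mathbb B'$, and let $\bar Y_{s'}=-\bar Y_s$.

Outcomes are bounded by $3/2$. For a ring in $\mathbb B$ or $\mathbb B'$, the locations in $D$ contribute at most $\frac32\sqrt\ell$ to the total spillover. Those in $\mathbb A$ contribute at most $\eta\sqrt{n_0/\ell}=\frac12\sqrt\ell$. So Assumption~\ref{as:total} holds with $\Lambda=2\sqrt\ell$.

No ring depends on its own location, and the ring outcomes always sum to zero. Hence $m_0=m_1=0$, $u_s=2\bar Y_s$, and $T=\sum_sX_s\bar Y_s$. Only pairs in the same group influence each other. Thus $Q=n_0(1+2H^2/\ell)$ and $\Xi=n_0(\ell-1)H^2/\ell$, so
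\[
\Gamma=n_0\{1+(1+1/\ell)H^2\}\ge n_0 .
\]
This is a function of the assignments in $\mathbb A$, given which $T$ has mean $\sqrt{n_0}Z_0$. Let $p(x)=\{1+(1+1/\ell)(1+x)^2\}^{-1/2}$. On $[-\frac12,\frac12]$ its derivative is below a negative constant $-c_1$ that does not depend on $\ell$. Since $EZ_0=0$,
\[
E(T/\sqrt\Gamma)=E\bigl[Z_0\{p(\eta\tanh Z_0)-p(0)\}\bigr]\le-c_1\eta\,E(Z_0\tanh Z_0)\le-c_2\eta .
\]
The last step holds, for some $c_2>0$, because $EZ_0^2=1$ and $EZ_0^4\le3$. By Theorem~\ref{thm:normal}(i),
\[
|ER|\ge c_2\eta-C\sqrt{\ell/n_0}.
\]
For $\ell\ge\ell_0$ this is at least $c'\Lambda^2/\sqrt N$.

If $n_0=\ell^2$, then $\eta=1/2$. The contribution of $\mathbb B'$ to $T/\sqrt{n_0}$ has variance $O(1/\ell)$. The contribution of $\mathbb B$ is $H$ times a normalized sum of $\ell$ independent signs, which are independent of $Z_0$. Therefore $M\hat\tau/\sqrt{n_0}$ converges in distribution to $Z+(1+\frac12\tanh Z)Z'$, where $Z'$ is an independent standard normal. This limit has mean zero and third moment $3E(Z\tanh Z)>0$. \qed

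\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Aronow, P. M. and C. Samii (2017). Estimating average causal effects under general interference, with application to a social network experiment. \emph{Annals of Applied Statistics} 11.
\item Chen, L. H. Y., L. Goldstein, and Q.-M. Shao (2011). \emph{Normal Approximation by Stein's Method}. Springer.
\item Chin, A. (2018). Central limit theorems via Stein's method for randomized experiments under interference. arXiv:1804.03105.
\item Filmus, Y., H. Hatami, N. Keller, and N. Lifshitz (2016). On the sum of the $L_1$ influences of bounded functions. \emph{Israel Journal of Mathematics} 214.
\item Herry, R. (2020). Stable limit theorems on the Poisson space. arXiv:1910.10181.
\item Last, G., I. Molchanov, and M. Schulte (2022). Normal approximation of Kabanov--Skorohod integrals on Poisson spaces. arXiv:2211.02009.
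\item Leung, M. P. (2022). Causal inference under approximate neighborhood interference. \emph{Econometrica} 90.
\item Li, S. and S. Wager (2022). Random graph asymptotics for treatment effect estimation under network interference. \emph{Annals of Statistics} 50.
\item Lu, X., H. Li, and H. Liu (2024). Estimation and inference of average treatment effects under heterogeneous additive treatment effect model. arXiv:2408.17205.
\item Nourdin, I. and D. Nualart (2010). Central limit theorems for multiple Skorohod integrals. \emph{Journal of Theoretical Probability} 23.
\item Nourdin, I., D. Nualart, and G. Peccati (2016). Quantitative stable limit theorems on the Wiener space. \emph{Annals of Probability} 44.
\item O'Donnell, R. (2014). \emph{Analysis of Boolean Functions}. Cambridge University Press.
\item Park, B. and S. Wager (2026a). Treatment effect estimation under convergent network interference. arXiv:2603.25032.
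\item Park, B. and S. Wager (2026b). Neyman jackknife: design-based variance estimation for causal inference under interference. arXiv:2604.24017.
\item Pollmann, M. (2020). Causal inference for spatial treatments. arXiv:2011.00373. Numbering follows the revised version.
\item S\"avje, F., P. M. Aronow, and M. G. Hudgens (2021). Average treatment effects in the presence of unknown interference. \emph{Annals of Statistics} 49.
\item Wang, Y., C. Samii, H. Chang, and P. M. Aronow (2025). Design-based inference for spatial experiments under unknown interference. \emph{Annals of Applied Statistics} 19.
\end{list}

\end{document}
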